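\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\newcommand\A{\mathbf{A}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\FF{\mathbb{F}}
\newcommand\Gm{\mathbb{G}_{\mathrm m}}
\newcommand\kbar{{\overline k}}
\newcommand\et{\textup{\'et}}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sN}{\mathscr N}
\newcommand{\sV}{\mathscr V}
\newcommand{\sY}{\mathscr Y}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Div{Div}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Frob{Fr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
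\newtheorem{remark}[theorem]{Remark}
\newtheorem*{terminology}{Terminology}
\numberwithin{equation}{section}

\begin{document}

\title{On the fibration method over an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Harari's fibration theorem for rational points from the projective line to elliptic curves of positive rank, for split fibrations whose non-integral fibers lie over division points of the Mordell--Weil group. We also prove a Zariski density theorem for all split fibrations.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a number field $k$. Its rational points lie in two closed subsets of the adelic space,
$$X(k)\subset X(\A_k)^{\et,\Br}\subset X(\A_k)^{\Br},$$
the \'etale Brauer--Manin set and the Brauer--Manin set. Colliot-Th\'el\`ene conjectured that $X(k)$ is dense in $X(\A_k)^{\Br}$ if $X$ is rationally connected.

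Suppose now that $X$ has a morphism $f:X\to C$ to a curve, with rationally connected geometric generic fiber, and that this conjecture is true for the smooth fibers. Can one then determine the closure of $X(k)$?

For $C=\mathbb P^1_k$ this is the subject of the fibration method. Recall that a fiber is \emph{split} if it has a geometrically integral component of multiplicity $1$. Harari (\cite{Har94}, \cite{Har97}) proved that $X(k)$ is dense in $X(\A_k)^{\Br}$ when the fibers over $\mathbb A^1_k$ are split. The point of his theorem is that it allows a Brauer--Manin obstruction in the fibers; the case of fibers with weak approximation had been treated in \cite{Sko90}. See \cite{HW} and \cite{HWW} for fibrations with more non-split fibers. For zero-cycles, the question has been answered over every curve whose Jacobian has finite Tate--Shafarevich group (\cite{Wit12}, \cite{HW}).

For rational points over a curve of positive genus, most known results are negative. If $C(k)$ is finite, then $X(k)$ lies in finitely many fibers. Poonen \cite{Poo10} and Colliot-Th\'el\`ene, P\'al and Skorobogatov \cite{CPS} used this to construct varieties with $X(k)=\emptyset$ and $X(\A_k)^{\et,\Br}\neq\emptyset$. By Faltings' theorem, the only remaining bases are the elliptic curves of positive rank. Here Berg and Nakahara \cite{BN} and Bhakta, Loughran, Rydin Myerson and Nakahara \cite{BLRN} showed that a non-split fiber can make the soluble fibers very sparse. On the positive side, Severi--Brauer schemes are treated in \cite[\S 6]{CPS}. We know of no analogue of Harari's theorem over an elliptic curve, even when all fibers are geometrically integral. The purpose of this paper is to prove one.

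\bigskip
Let $E$ be an elliptic curve over $k$ such that $\Gamma=E(k)$ is infinite. We call a closed point $m$ of $E$ a \emph{division point} if a geometric point over $m$ has a multiple $dm$, $d\geq1$, in $\Gamma$. Rational points and torsion points are division points. For $n\geq 1$ and $Q\in\Gamma$, consider the \'etale covering
$$\pi_{n,Q}:E\to E,\qquad P\mapsto nP+Q.$$
For an $E$-scheme $X$, we write $X_{n,Q}$ for its pullback by $\pi_{n,Q}$.

Our main result is the following (see Theorems \ref{thm:closure} and \ref{thm:Q}).

\begin{theorem}\label{main}
Let $X$ be a smooth, projective, geometrically integral variety over $k$ and let $f:X\to E$ be a dominant morphism with rationally connected geometric generic fiber. Assume that:
\begin{enumerate}[\rm (H1)]
\item every closed fiber of $f$ is split;
\item the fiber $X_m$ is geometrically integral unless $m$ is a division point;
\item $X_P(k)$ is dense in $X_P(\A_k)^{\Br}$ for all but finitely many $P\in\Gamma$.
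\end{enumerate}
Then the following statements hold.
\begin{enumerate}[\rm i)]
\item There is an integer $n\geq1$ with the following property. Let $(x_v)_v\in X(\A_k)$ be such that $f$ is smooth at every $x_v$. Then $(x_v)_v$ lies in the closure of $X(k)$ if and only if, for some $Q\in\Gamma$, it lifts to a point of $X_{n,Q}(\A_k)^{\Br}$ whose image in $E(\A_k)$ lies in the closure of $\Gamma$.
\item If $k=\QQ$ and the Tate--Shafarevich group of $E$ is finite, then $X(\QQ)$ is dense in $X(\A_\QQ)^{\et,\Br}$.
\end{enumerate}
\end{theorem}

Let us compare this with Harari's theorem and with the counterexamples above. Firstly, the \'etale coverings are needed. Proposition \ref{example} gives a family of Ch\^atelet surfaces over $\QQ$ which satisfies (H1)--(H3), and even has a section, but whose rational points are not dense in the Brauer--Manin set. Secondly, the rank must be positive. The counterexample of \cite[Proposition 3.1]{CPS} exists over $\QQ$, with a base of rank $0$, and its fibers are geometrically integral quadrics. Thirdly, (H2) is not needed over $\mathbb P^1_k$, and we are not able to remove it from Theorem \ref{main} (see Remark \ref{rem:H2}).

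The proof occupies \S 2. In Harari's argument, one cancels the obstruction in a fiber $X_P$ by changing local points at auxiliary places where $P$ meets a bad point $m$ of the base transversally. The places are chosen first and $P$ is then found by approximation. This is impossible on $E$. We do not know at which places the reduction of $\Gamma$ contains $m$, and transversality is a non-Wieferich condition (see \cite[\S 1.3]{BLRN}). Two other ingredients also fail on $E$: a Hilbert set may miss a whole coset in $\Gamma$, and the residues of a Brauer class cannot be prescribed as freely as on $\mathbb A^1_k$.

We restore these last two ingredients by passing to a covering $\pi_{n,Q}$. We then separate the Brauer classes of the generic fiber into three kinds. A class whose residues all come from the base can be made unramified, and the Brauer--Manin condition takes care of it. For a class with a geometrically nontrivial residue on a split component, we only need a place at which the intersection multiplicity of $P$ and $m$ is not divisible by a given integer. Faltings' theorem provides such a place. For the remaining classes we need places with prescribed Frobenius. Using Kummer theory, we show that at a division point every Frobenius class allowed by one suitable covering does occur. Finally, we do not try to compute the obstruction. We collect so many auxiliary places that the local corrections fill the whole group in which it lies. In \S 3 we specialize to $k=\QQ$.

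\bigskip
Without (H2), and with no assumption on Tate--Shafarevich groups, we obtain the following result (see Corollary \ref{cor:dense}).

\begin{theorem}\label{main2}
Let $f:X\to E$ be as in Theorem \ref{main}, but assume only {\rm (H1)} and {\rm (H3)}. If some smooth fiber of $f$ has a rational point, then $X(k)$ is Zariski dense in $X$.
\end{theorem}

Hypothesis (H3) is known for homogeneous spaces of connected linear groups with connected stabilizers and for Ch\^atelet surfaces. This gives unconditional results (see Corollaries \ref{cor:uncond} and \ref{cor:rankone}).

\begin{terminology}
We write $G_K$ for the absolute Galois group of a field $K$. For a finite place $v$, we write $\mathcal O_v$ for the ring of integers of the completion and $\FF_v$ for its residue field. The residue of a Brauer class $\beta$ along a prime divisor $Y$ is $\partial_Y\beta\in H^1(k(Y),\QQ/\ZZ)$. If $Y$ is a component of a fiber, $e_Y$ is its multiplicity. We refer to \cite{CTS} for residues and purity. A point of $X(\A_k)$ lies in $X(\A_k)^{\et,\Br}$ if, for every torsor over $X$ under a finite $k$-group scheme, it lifts to a point of the Brauer--Manin set of some twist of the torsor.

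A \emph{coset} always means a coset of a subgroup of finite index of $\Gamma$. The projection of $X_{n,Q}$ to the source of $\pi_{n,Q}$ is again denoted by $f$. Its fiber over $P\in \Gamma$ is $X_{nP+Q}$.
\end{terminology}

\section{Over an arbitrary number field and some unconditional results}

Throughout this section $\Gamma=E(k)$ is infinite, $X$ is smooth, projective and geometrically integral, and $f:X\to E$ is dominant with rationally connected geometric generic fiber.

\begin{prop}\label{prop:main}
Let $V\subset X$ be an open subset containing the generic fiber. Assume that every closed fiber $V_m$ is split, and is geometrically integral unless $m$ is a division point. Then there is an integer $n\geq1$ such that, for every $Q\in\Gamma$, there are a finite set $\sA\subset\Br(V_{n,Q})$ and a finite set of places $S_0$, containing the archimedean ones, with the following property.

Let $S\supset S_0$ be a finite set of places and let $(x_v)_{v\in S}\in\prod_{v\in S}V_{n,Q}(k_v)$. Assume that:
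\begin{enumerate}[\rm a)]
\item $f$ is smooth at every $x_v$;
\item $(f(x_v))_{v\in S}$ lies in the closure of $\Gamma$ in $\prod_{v\in S}E(k_v)$;
\item $\sum_{v\in S}\inv_v\alpha(x_v)=0$ for all $\alpha\in\sA$.
\end{enumerate}
Let $\sN$ be a neighborhood of $(x_v)_{v\in S}$. Then, for infinitely many points of $\Gamma$, the fiber of $X_{n,Q}$ is smooth and its Brauer--Manin set contains a point $(z_v)_v$ with $(z_v)_{v\in S}\in\sN$.
\end{prop}

\begin{remark}\label{rem:tower}
The assumptions on $V$ pass to every $V_{n,Q}$, because a closed point above a division point is a division point. Moreover
$$\pi_{n,Q}\circ\pi_{n',Q'}=\pi_{nn',\,Q+nQ'}.$$
\end{remark}

We begin with two lemmas on Brauer groups. The first adapts Harari's specialization theorem (\cite{Har94}, \cite{Har97}; see also \cite[Proposition 4.1]{HW}). We give a proof, since we must follow the exceptional set through a covering.

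\begin{lemma}\label{lem:sp}
There is an integer $n_0\geq 1$ such that every $X'=X_{n_0,Q}$ has the following property: there is a finite subgroup $B$ of the Brauer group of the generic fiber of $X'$ which maps onto $\Br(X'_P)/\Br(k)$ for all but finitely many $P\in\Gamma$.
\end{lemma}

\begin{proof}
Let $L=k(E)$. We first recall why $H^3(L,\Gm)=0$. By Tsen's theorem this group is $H^3(k,D)$, where $D=\kbar(E)^\times$. The field $k'=k(\sqrt{-1})$ has strict cohomological dimension $2$, by a theorem of Tate (see \cite[Theorem 4]{Ser77}). So we may assume $k'\neq k$. Let $\chi$ be the character of $k'/k$. The sequence $0\to D(\chi)\to\mathrm{Ind}_{k'}^kD\to D\to0$ and its twist by $\chi$ give injections
$$H^3(k,D)\hookrightarrow H^4(k,D(\chi))\hookrightarrow H^5(k,D).$$
Restriction to the real places is bijective in degrees $\geq3$ for torsion modules (\cite[I, Theorem 4.10]{Mil}), hence in degree $5$ for all discrete modules. At a real place we have $H^5(\ZZ/2,D)=H^1(\ZZ/2,D)=0$ by Hilbert's Theorem 90.

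Since $X_{\overline L}$ is rationally connected, $M=\Pic(X_{\overline L})$ is free of finite rank and $\Br(X_{\overline L})$ is finite. Choose a finite Galois extension $\widetilde L/L$, with group $G$, such that $G_{\widetilde L}$ acts trivially on $M$ and $\Br(X_{\widetilde L})\to\Br(X_{\overline L})$ is surjective. We claim that
\begin{equation}\label{eq:surj}
\Br(X_L)\to\Br(X_{L'})/\Br(L')\ \text{ is surjective}
\end{equation}
for every algebraic extension $L'/L$ which is linearly disjoint from $\widetilde L$.

Let $\alpha\in\Br(X_{L'})$. Its image $\overline\alpha\in\Br(X_{\overline L})$ is fixed by $G_{L'}$ and $G_{\widetilde L}$, hence by $G_L$. The Hochschild--Serre spectral sequence gives a class $d_2\overline\alpha\in H^2(L,M)$, which vanishes over $\widetilde L$ and over $L'$. We have $H^1(\widetilde L,M)=H^1(\widetilde LL',M)=0$. Therefore $d_2\overline\alpha$ comes from $H^2(G,M)$, and this group injects into $H^2(L',M)$. So $d_2\overline\alpha=0$. As $H^3(L,\Gm)=0$, the class $\overline\alpha$ lifts to $\Br(X_L)$, and we may assume $\overline\alpha=0$. Then $\alpha$ is determined modulo $\Br(L')$ by a class in $H^1(L',M)=H^1(G,M)=H^1(L,M)$. This class also lifts to $\Br(X_L)$, which proves \eqref{eq:surj}.

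Put $n_0=|G|$. Every subextension of $\kbar\widetilde L/\kbar(E)$ which is unramified over $E_{\kbar}$ is abelian of degree dividing $n_0$. It is therefore contained in the extension defined by $\pi_{n_0,Q}$. Replace $X$ by $X_{n_0,Q}$, and $\widetilde L$ by its compositum with the new field $L$. Then $\kbar\widetilde L/\kbar(E)$ has no nontrivial unramified subextension.

Let $\widetilde E$ be the normalization of $E$ in $\widetilde L$. If $H$ is a proper subgroup of $\Gal(\widetilde L/L)$ and $\widetilde E/H$ has a rational point, then $\widetilde E/H$ is geometrically integral and ramified over $E$. So it has finitely many rational points by Faltings' theorem \cite{Fal}. Hence all but finitely many $P\in\Gamma$ have decomposition group $\Gal(\widetilde L/L)$.

The group $\Br(X_L)/\Br(L)$ is finite. Choose a finite subgroup $B\subset \Br(X_L)$ mapping onto it, and a dense open $U\subset E$ over which $f$ is smooth and $B\subset\Br(X_U)$. Let $P\in U(k)$ have full decomposition group. Let $R$ be the henselization of $\mathcal O_{E,P}$ and $L'$ its fraction field. By the Kummer sequence and proper base change, any element of $\Br(X_P)$ lifts to some $\alpha\in\Br(X_R)$. By \eqref{eq:surj}, we have $\alpha=\beta+f^*\gamma$ over $L'$, with $\beta\in B$ and $\gamma\in\Br(L')$. Since $X_P$ is geometrically integral, $\gamma$ has trivial residue, so $\gamma\in\Br(R)$. The equality then holds on the regular scheme $X_R$, and we restrict it to $X_P$.
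\end{proof}

Let $\beta$ be a Brauer class on the generic fiber. We say that $\beta$ has \emph{vertical residues on $V$} if for every closed point $m\in E$ there is $\psi_m\in H^1(k(m),\QQ/\ZZ)$ such that
$$\partial_Y\beta=e_Y\psi_m\quad\text{for every component $Y$ of $V_m$.}$$
These classes form a group. Since $V_m$ is split, $\psi_m$ is unique.

\begin{lemma}\label{lem:vert}
If $\beta$ has vertical residues on $V$ and $r\beta=0$, then there is $\gamma\in\Br(k(E))$ such that $\beta-f^*\gamma\in\Br(V_{r,0})$.
\end{lemma}

\begin{proof}
The family $\psi=(\psi_m)_m$ is an element of
$$\bigoplus_m H^1(k(m),\QQ/\ZZ)=H^2(k,\Div E_{\kbar}),$$
and $r\psi=0$. We have $\Br(k(E))=H^2(k,\kbar(E)^\times)$ and $H^3(k,\kbar^\times)=0$. So an element of $H^2(k,\Div E_{\kbar})$ is the family of residues of a class in $\Br(k(E))$ if its image in $H^2(k,\Pic E_{\kbar})$ is zero. On $\Pic E_{\kbar}=E(\kbar)\oplus\ZZ$, the map $\pi_{r,0}^*$ is $(P,d)\mapsto(rP,r^2d)$, which is $r$ times an endomorphism. Hence $\pi_{r,0}^*\psi$ is the family of residues of some $\gamma$. Then $\beta-f^*\gamma$ has no residue on $V_{r,0}$, and we conclude by purity.
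\end{proof}

We turn to the auxiliary places. If $m$ is a closed point of $E$ with residue field $K$, we also regard $m$ as a point of $E(K)$. For $P\in\Gamma\setminus\{m\}$ and a finite place $w$ of $K$ of good reduction, let $\nu_w(P)$ be the intersection multiplicity of $P$ and $m$ at $w$. The next lemma is an instance of the method of Darmon and Granville \cite{DG}.

\begin{lemma}\label{lem:faltings}
Let $m$ be any closed point of $E$, let $e\geq2$, and let $T$ be a finite set of places of $k$. For all but finitely many $P\in\Gamma$, there is a place $w$ of $k(m)$, not above $T$, such that $e\nmid\nu_w(P)$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is finitely generated, there is a finite extension $K'/k(m)$ over which $E[2]$ and all points $R$ with $2R\in\Gamma-m$ are rational. Write $E_{K'}$ as $y^2=(x-a_1)(x-a_2)(x-a_3)$. Enlarge $T$ so that outside $T$ this equation has good reduction and $2$ is a unit.

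Suppose that $P\neq m$ and that $e\mid\nu_w(P)$ for all $w$ outside $T$. Write $P-m=2R$. Multiplication by $2$ is \'etale outside $T$, so there $R$ meets each point of $E[2]$ with multiplicity divisible by $e$. The divisor of $y$ is supported on $E[2]$. Hence all valuations of $y(R)$ outside $T$ are divisible by $e$, and $y(R)$ lies in one of finitely many classes of $K'^\times/K'^{\times e}$. Thus $R$ lifts to a $K'$-point of one of finitely many curves $cz^e=y$. These covers of $E$ are totally ramified at the three points of order $2$. They are therefore geometrically integral of genus $\geq2$, and Faltings' theorem applies.
\end{proof}

Lemma \ref{lem:faltings} says nothing about the Frobenius at $w$. At a division point we can control it by Kummer theory.

Let $K/k$ be a finite extension and let $\widehat T=\prod_\ell T_\ell$ be the Tate module of $E$. Put $\Lambda=E(K)\otimes\widehat\ZZ$. Every $y\in\Lambda$ has a Kummer class in $H^1(K,\widehat T)$. We say that $\sigma\in G_K$ \emph{splits} $y$ if $c(\sigma)\in(\sigma-1)\widehat T$ for one, hence every, cocycle $c$ representing this class. Choose cocycles $c_1,\dots,c_s$ for a set of generators of $E(K)$. Together with the action on $\widehat T$, they define a homomorphism
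$$\rho=(\rho_\ell)_\ell:G_K\to\prod_\ell\bigl(T_\ell^s\rtimes\Aut T_\ell\bigr).$$

We use two theorems. Let $\mathfrak o=\End(E_{\kbar})$, and let $K_1/K$ be any finite extension over which $\mathfrak o$ is defined.
\begin{enumerate}[(K1)]
\item The image of $G_{K_1}$ in $\Aut\widehat T$ is open in $\mathrm{GL}_2(\widehat\ZZ)$ if $\mathfrak o=\ZZ$, and is open in $(\mathfrak o\otimes\widehat\ZZ)^\times$ otherwise (Serre \cite[\S\S 4.4, 4.5]{Ser72}).
\item If $R_1,\dots,R_r\in E(K_1)$ are linearly independent over $\mathfrak o$, then their Kummer cocycles map $G_{K_1(E_{\mathrm{tors}})}$ onto an open subgroup of $\widehat T^r$ (Bashmakov \cite{Bas}, Ribet \cite{Rib}; see \cite[Theorem 1]{Ber}).
\end{enumerate}
Choose $K_1$ and independent points $R_i$ so that $E(K)\subset\sum\mathfrak oR_i+E(K_1)_{\mathrm{tors}}$. By (K1) and (K2), the action on the division points of the $R_i$ maps $G_{K_1}$ onto an open subgroup of a product of $\ell$-adic groups. On $G_{K_1}$, each $\rho_\ell$ factors through the $\ell$-th component. It follows that every open subgroup of $G_K$ contains an open subgroup $H$ such that
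\begin{equation}\label{eq:indep}
\rho(H)=\prod_\ell H_\ell,\qquad\text{where }H_\ell=\rho_\ell(H).
\end{equation}

Statements like part (2) of the next lemma are well known; see for example Pink \cite{Pin}. Part (1) is what allows us to work with a single covering.

\begin{lemma}\label{lem:kummer}
Let $F/K$ be a finite Galois extension and $\sigma_0\in\Gal(F/K)$. Let $\Omega\subset\Lambda$ be the set of elements split by some $\sigma\in G_K$ above $\sigma_0$.
\begin{enumerate}[\rm (1)]
\item The set $\Omega$ is open in $\Lambda$.
\item Let $y\in E(K)\cap\Omega$ have infinite order and let $d\geq1$. There are infinitely many places $w$ of $K$, unramified and of degree $1$ over $\QQ$, whose Frobenius class in $\Gal(F/K)$ contains $\sigma_0$ and at which the reduction of $y$ has order prime to $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an open subgroup $H\subset G_F$ satisfying \eqref{eq:indep}. Let $y\in\Omega$ be split by $\sigma$ above $\sigma_0$. We shall replace $\sigma$ by $h\sigma$ with $h\in H$. By \eqref{eq:indep}, we may choose the images of $h$ in the groups $H_\ell$ independently.

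(1) For $a\in\widehat\ZZ^s$ put $c_a=\sum a_ic_i$, and fix $a$ such that $c_a$ represents $y$. The map $\widehat\ZZ^s\to\Lambda$ is open. So we must solve, for every $a'$ near $a$ and every $\ell$, the equation
\begin{equation}\label{eq:Phi}
\Phi(h,u,a'):=c_{a'}(h\sigma)+(h\sigma-1)u=0\quad\text{in }T_\ell,
\end{equation}
with $h\in H_\ell$ and $u\in T_\ell$. For almost all $\ell$, every homothety $\lambda\in\ZZ_\ell^\times$ is induced by an element of $H_\ell$, by (K1). If moreover $\ell\geq5$, we can choose $\lambda$ so that $\lambda\sigma-1$ is invertible on $T_\ell$. Then \eqref{eq:Phi} is soluble for every $a'$.

Now fix one of the finitely many other primes. Put $W=T_\ell\otimes\QQ_\ell$, and let $\mathfrak g\subset\End(W)$ be the Lie algebra of the image of $H_\ell$. There is $u_1\in T_\ell^\sigma$ with
\begin{equation}\label{eq:span}
\mathfrak gu_1+(\sigma-1)W=W.
\end{equation}
Indeed, if $W^\sigma=0$ we take $u_1=0$. Suppose $W^\sigma\neq0$. If $\mathfrak o=\ZZ$, then $\mathfrak g=\End(W)$ and any nonzero $u_1$ will do. Otherwise $W$ is free of rank $1$ over $\mathfrak g=\mathfrak o\otimes\QQ_\ell$, and $\sigma$ is semisimple because $\sigma^2$ acts through $\mathfrak g^\times$. If $W^\sigma=W$ we take a generator of $W$ over $\mathfrak g$. If $W^\sigma$ is a line we take a vector spanning it, and use $1\in\mathfrak g$.

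Choose $u_0\in T_\ell$ with $\Phi(1,u_0,a)=0$. Then $\Phi(1,u_0+tu_1,a)=0$ for all $t\in\ZZ_\ell$. The group $H_\ell$ is an $\ell$-adic Lie group and $\Phi$ is analytic. Its differential with respect to $(h,u)$ at $(1,u_0+tu_1,a)$ is
$$(\xi,u)\longmapsto dc_a(\xi)+\xi u_0+t\,\xi u_1+(\sigma-1)u.$$
Modulo $(\sigma-1)W$ this is a pencil of linear maps in $\xi$, and the coefficient of $t$ is surjective by \eqref{eq:span}. So the differential is surjective for all but finitely many $t$. By the implicit function theorem, \eqref{eq:Phi} is soluble whenever $a'_\ell$ is close to $a_\ell$.

(2) Choose a cocycle $c$ for $y$ with $c(\sigma)=0$, and let $\ell\mid d$. By (K2), the values of $c$ on the elements of $H_\ell$ acting trivially on $T_\ell$ form an open subgroup $T'\subset T_\ell$. By (K1), some $z\in H_\ell$ acts as a homothety of infinite order. After replacing $z$ by a suitable power close to $1$, we have $c(z)\in T'$, and $z\sigma-1$ is injective on $T_\ell$. After multiplying $z$ on the left by an element acting trivially on $T_\ell$, we also have $c(z)=0$.

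We obtain $\sigma'\in H\sigma$ such that, for every $\ell\mid d$, the subgroup $(\sigma'-1)T_\ell$ is open in $T_\ell$ and $c(\sigma')=0$ in $T_\ell$. Every $\tau\in G_K$ close to $\sigma'$ then lies above $\sigma_0$ and satisfies $c(\tau)\in(\tau-1)T_\ell$ for $\ell\mid d$. By Chebotarev's theorem, infinitely many places $w\nmid d$ of good reduction, unramified and of degree $1$ over $\QQ$, have such a Frobenius element $\tau$. The Kummer map
$$E(\FF_w)\otimes\ZZ_\ell\to H^1(\FF_w,T_\ell)=T_\ell/(\tau-1)T_\ell$$
is injective, and it kills the reduction of $y$ for each $\ell\mid d$.
\end{proof}

\begin{lemma}\label{lem:division}
Let $m$ be a division point, $K=k(m)$, and let $F/K$ be a finite Galois extension. Every sufficiently divisible integer $n\geq1$ has the following property. Let $Q\in\Gamma$, and let $\sigma\in G_K$ fix a geometric point of $\pi_{n,Q}^{-1}(m)$ above $m\in E(K)$. Let $C\subset Q+n\Gamma$ be a coset. Then there are infinitely many places $w$ of $K$, unramified and of degree $1$ over $\QQ$, whose Frobenius class in $\Gal(F/K)$ contains $\sigma|_F$ and for which the closure of $C$ in $E(K_w)$ is a neighborhood of $m$.
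\end{lemma}

\begin{proof}
For $\sigma_0\in\Gal(F/K)$ define $\Omega$ as in Lemma \ref{lem:kummer}. Define $\Omega_n$ in the same way, but with the weaker condition $c(\sigma)\in(\sigma-1)\widehat T+n\widehat T$. The set $\Omega_n$ is stable under translation by $n\Lambda$, so it is closed. These sets decrease under divisibility, and $\bigcap_n\Omega_n=\Omega$ by the compactness of $G_K$. Since $\Omega$ is open and $\Lambda$ is compact, we have $\Omega_n=\Omega$ for all sufficiently divisible $n$. We take $n$ so that this holds for every $\sigma_0$.

Let $Q$, $\sigma$ and $C$ be as in the statement, and put $\sigma_0=\sigma|_F$. Choose $P\in C$ such that $y=m-P$ has infinite order. By assumption $m-Q\in\Omega_n$, hence $y\in\Omega_n=\Omega$. Since $m$ is a division point, there is $d\geq1$ with $P+\ZZ\,dy\subset C$.

Take $w$ as in Lemma \ref{lem:kummer} (2), with $K_w=\QQ_p$ and $p\nmid d$. Let $\Delta$ be the closure of $\ZZ y$ in $E(\QQ_p)$. This subgroup is infinite, hence open. It is a profinite group of order prime to $d$, so $\ZZ\,dy$ is dense in it. Therefore the closure of $C$ contains $P+\Delta=m+\Delta$.
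\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We apply Lemma \ref{lem:sp} to representatives of the finite group $\Gamma/n_0\Gamma$. By Remark \ref{rem:tower}, we may assume that a group $B$ as in that lemma exists for $X$ itself, provided that we prove the proposition for all sufficiently divisible $n$.

Let $N=|B|$. Choose a dense open $U\subset E$ over which $f$ is smooth, with $V_U=X_U$ and $B\subset\Br(X_U)$. For each $m\in E\setminus U$, fix a geometrically integral component $Y_m$ of $V_m$ of multiplicity $1$. For each component $Y$ of $V_m$, fix a smooth dense open $Y^0\subset Y$ which meets no other component and on which all $\partial_Y\beta$, $\beta\in B$, are unramified.

Let $e(\beta,m)$ be the order of $\partial_{Y_m}\beta$ after extension of scalars from $k(m)$ to $\kbar$. Suppose that $e(\beta,m)=1$. Then $\partial_{Y_m}\beta$ is a character $\psi_{\beta,m}$ of $G_{k(m)}$. For each component $Y$ of $V_m$ we put
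$$\theta_{\beta,Y}=\partial_Y\beta-e_Y\psi_{\beta,m}.$$
This class defines a $\ZZ/N$-torsor $Z_{\beta,Y}\to Y^0$. We call $\sigma\in G_{k(m)}$ \emph{active for $\beta$} if some $Y^0$ has a $\sigma$-stable geometric component above which $Z_{\beta,Y}$ has fewer than $N$ geometric components stable under $\sigma$. Let $F_m/k(m)$ be a finite Galois extension over which the geometric components of all the $Y^0$ and $Z_{\beta,Y}$ are defined. Being active depends only on the conjugacy class of $\sigma$ in $\Gal(F_m/k(m))$.

Choose $n_1$ satisfying Lemma \ref{lem:division} for $(m,F_m)$, for every division point $m\in E\setminus U$. Let $n$ be any multiple of $n_1N$, and let $Q\in\Gamma$. Let $B_0\subset B$ be the subgroup of classes with vertical residues on $V_{n_1,Q}$. By Lemma \ref{lem:vert} with $r=n/n_1$, for each $\beta\in B_0$ there is $\gamma_\beta\in\Br(k(E))$ such that
$$\alpha_\beta=\beta-f^*\gamma_\beta\in\Br(V_{n,Q}).$$
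We put $\sA=\{\alpha_\beta:\beta\in B_0\}$.

\smallskip
We choose $S_0$, containing the archimedean places and the places dividing $n$, so large that the following hold.
\begin{enumerate}[i)]
\item The map $V\to E$ extends to a morphism $\sV\to\sE$ of smooth $\mathcal O_{S_0}$-schemes, where $\sE$ is an elliptic scheme, and $\sA\subset\Br(\sV_{n,Q})$. The closures $\widetilde m\subset\sE$ of the points $m\in E\setminus U$ are disjoint and \'etale over $\mathcal O_{S_0}$. The classes in $B$ extend over the complement of their inverse images in $\sV$.
\item Each $Y^0$ extends to a smooth $\widetilde m$-scheme $\sY^0\subset\sV$, near which $f^*\widetilde m=e_Y\sY^0$. The residues $\partial_Y\beta$ and the torsors $Z_{\beta,Y}$ extend to $\sY^0$. The geometric components of these schemes specialize bijectively, and $F_m/k$ is unramified outside $S_0$.
\item Over every closed point of $\sE$, the smooth locus of $\sV\to\sE$ has a rational point. This is possible by the Lang--Weil estimates, since all fibers of $V$ are split.
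\item Let $w$ be a closed point of $\widetilde m$. For $\xi\in\sY^0(\FF_w)$ above $w$, write $(\partial_Y\beta)(\xi)\in\QQ/\ZZ$ for the value at the Frobenius of $\xi$. For $Y=Y_m$, these values fill a translate of the subgroup of order $e(\beta,m)$. This is possible by the geometric Chebotarev theorem \cite[Lemma 1.2]{Eke}.
\item If $e(\beta,m)=1$ and the Frobenius at $w$ is active for $\beta$, then $\theta_{\beta,Y}(\xi)\neq0$ for some $Y$ and some $\xi\in\sY^0(\FF_w)$ above $w$.
\end{enumerate}
To obtain v), put $q=|\FF_w|$ and $d=\dim Y$. By the Lang--Weil estimates, the stable component has $q^d+o(q^d)$ rational points, and its inverse image in the torsor has at most $(N-1)q^d+o(q^d)$. But every $\xi$ with $\theta_{\beta,Y}(\xi)=0$ has $N$ rational preimages.

For $v\notin S_0$ and $t\in U(k_v)$, let $X_t(k_v)^0$ be the set of points of $X_t(k_v)$ which lie in $\sV(\mathcal O_v)$. It is nonempty by iii) and Hensel's lemma. Suppose that $z\in X_t(k_v)^0$ reduces to a point $\xi$ of $\sY^0$, and meets $\sY^0$ with multiplicity $i$. By \cite[Corollaire 2.4.3]{Har94}, with a suitable sign convention for residues, we have
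\begin{equation}\label{eq:inv}
\inv_v\beta(z)=i\cdot(\partial_Y\beta)(\xi)\qquad\text{for }\beta\in B.
\end{equation}

\smallskip
\emph{Claim. Let $\beta\in B\setminus B_0$, let $C\subset Q+n\Gamma$ be a coset, and let $T\supset S_0$ be a finite set of places. There are a place $v\notin T$ and a coset $C'\subset C\cap U(k)$ such that $\inv_v\beta$ is nonconstant on $X_P(k_v)^0$ for every $P\in C'$.}

\smallskip
Since $f$ is smooth over $U$, the set of $t\in U(k_v)$ for which $\inv_v\beta$ is nonconstant on $X_t(k_v)^0$ is open. The group $E(k_v)$ is profinite. So it is enough to find $v\notin T$ and one such $t$ in the closure of $C$. There are two cases.

\begin{enumerate}[a)]
\item Suppose that $e=e(\beta,m)\geq2$ for some $m$. By Lemma \ref{lem:faltings}, there are $P\in C\cap U(k)$ and a place $w$ of $k(m)$, above some $v\notin T$, with $e\nmid\nu_w(P)$. In particular $P$ meets $\widetilde m$ at $w$, so $\FF_w=\FF_v$. The map $f$ is smooth along $\sY_m^0$. Hence each $\xi\in\sY_m^0(\FF_w)$ above $w$ lifts to a point of $X_P(k_v)^0$, which meets $\sY_m^0$ with multiplicity $\nu_w(P)$. By iv) and \eqref{eq:inv}, the invariants of $\beta$ at these points are not all equal.

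\item Suppose that $e(\beta,m)=1$ for all $m$. Since $\beta\notin B_0$, there are $m\in E\setminus U$ and a closed point $m'\in\pi_{n_1,Q}^{-1}(m)$ such that some $\theta_{\beta,Y}$ is nonzero on a component of $Y\otimes_{k(m)}k(m')$. Then $Y\neq Y_m$, so $m$ is a division point. Moreover some $\sigma\in G_{k(m')}$ is active for $\beta$. Indeed, if the torsor is geometrically nontrivial on this component, we take $\sigma=1$. Otherwise it is given by a nonzero character of the stabilizer in $G_{k(m')}$ of a geometric component, and we take $\sigma$ in this stabilizer and outside the kernel.

Apply Lemma \ref{lem:division} to $\sigma$ and $C$. We get a place $w$ of $k(m)$, above some $v\notin T$, such that $k(m)_w=k_v$, the Frobenius at $w$ is active for $\beta$, and the closure of $C$ is a neighborhood of $m$ in $E(k_v)$. Take $Y$ and $\xi$ as in v). Both $\sV$ and $\sY^0$ are smooth over $\mathcal O_{S_0}$. So for any $i\geq1$ we can lift $\xi$ to a point $z\in\sV(\mathcal O_v)$ meeting $\sY^0$ with multiplicity $i$. The point $t=f(z)$ lies in $U(k_v)$ and meets $\widetilde m$ with multiplicity $e_Yi$. We take $i\equiv1\pmod N$ so large that $t$ lies in the closure of $C$. By iv) and Hensel's lemma, some $z'\in X_t(k_v)^0$ reduces to $\sY_m^0$. By \eqref{eq:inv},
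$$\inv_v\beta(z)-\inv_v\beta(z')=(\partial_Y\beta)(\xi)-e_Y\psi_{\beta,m}(\Frob_w)=\theta_{\beta,Y}(\xi)\neq0.$$
\end{enumerate}
This proves the claim.

\smallskip
Now let $S$, $(x_v)_{v\in S}$ and $\sN$ be as in the statement. We shrink $\sN$ so that condition c) holds at all of its points. By condition a) and the implicit function theorem, $f(\sN)$ contains an open neighborhood $W_{\mathrm{fin}}\times W_\infty$ of $(f(x_v))_{v\in S}$. Here the two factors correspond to the finite and the archimedean places of $S$. By condition b), this neighborhood contains a point $P_1\in\Gamma$.

Let $\mathbb T$ be the identity component of the closure of $\Gamma$ in the compact Lie group $\prod_{v\mid\infty}E(k_v)$. It has positive dimension, because $\Gamma$ is infinite. Choose a subgroup $\Gamma_1\subset\Gamma\cap\mathbb T$ of finite index in $\Gamma$ with $P_1+\Gamma_1\subset W_{\mathrm{fin}}$. Every subgroup of finite index of $\Gamma_1$ is dense in $\mathbb T$. Hence
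\begin{equation}\label{eq:arch}
\text{every coset contained in $P_1+\Gamma_1$ has infinitely many points in $f(\sN)$.}
\end{equation}

We apply the claim repeatedly, starting from the coset $\pi_{n,Q}(P_1+\Gamma_1)$. We obtain a smaller coset $C$ and a finite set of places $T$, disjoint from $S$, with the following property: for every $P\in C$ and every $\beta\in B\setminus B_0$, there are at least $N$ places $v\in T$ at which $\inv_v\beta$ is nonconstant on $X_P(k_v)^0$.

By \eqref{eq:arch}, there are infinitely many $P'\in\Gamma\cap f(\sN)$ with $P:=nP'+Q\in C$. Discarding finitely many, we may assume that every $\gamma_\beta$ is defined at $P'$ and that $B$ maps onto $\Br(X_P)/\Br(k)$. Fix such a $P'$, and identify the fiber of $X_{n,Q}$ over $P'$ with $X_P$. Choose $(z_v)_v\in X_P(\A_k)$ with $(z_v)_{v\in S}\in\sN$ and $z_v\in X_P(k_v)^0$ for $v\notin S$. Put
$$\chi(\beta)=\sum_v\inv_v\beta(z_v)\qquad\text{for }\beta\in B.$$

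Let $\beta\in B_0$. By i), the class $\alpha_\beta$ vanishes on $X_P(k_v)^0$ for $v\notin S$. Condition c) and the reciprocity law for $\gamma_\beta(P')$ then give $\chi(\beta)=0$. Thus $\chi$ lies in $A=\Hom(B/B_0,\QQ/\ZZ)$. The vanishing of $\alpha_\beta$ also shows that, for $v\in T$, the set
$$I_v=\bigl\{\beta\mapsto\inv_v\beta(z)-\inv_v\beta(z_v)\ :\ z\in X_P(k_v)^0\bigr\}$$
is contained in $A$. It contains $0$. Every proper subgroup of $A$ is annihilated by some $\beta\in B\setminus B_0$, so at least $N$ of the sets $I_v$ are not contained in it.

We deduce that $\sum_{v\in T}I_v=A$. Start with $\Sigma=\{0\}$, and suppose that $\Sigma\neq A$ is a sum of fewer than $|\Sigma|$ of the sets $I_v$. The stabilizer of $\Sigma$ under translation is a proper subgroup of $A$. Since $|\Sigma|<N$, some unused $I_v$ is not contained in this stabilizer. Then $\Sigma+I_v$ strictly contains $\Sigma$, and we continue until we reach $A$.

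In particular $-\chi\in\sum_{v\in T}I_v$. So we can change the points $z_v$, $v\in T$, to make $(z_v)_v$ orthogonal to $B$, and hence to $\Br(X_P)$. The components at $S$ are unchanged.
\end{proof}

\begin{theorem}\label{thm:closure}
Assume {\rm (H1)}, {\rm (H2)} and {\rm (H3)}, and let $n$ be given by Proposition \ref{prop:main} for $V=X$. Let $(x_v)_v\in X(\A_k)$ be such that $f$ is smooth at every $x_v$. Then $(x_v)_v$ lies in the closure of $X(k)$ if and only if, for some $Q\in\Gamma$, it lifts to a point of $X_{n,Q}(\A_k)^{\Br}$ whose image in $E(\A_k)$ lies in the closure of $\Gamma$.
\end{theorem}

\begin{proof}
Let $Q$ run through representatives of $\Gamma/n\Gamma$. The points of $X(\A_k)$ with a lift as in the statement form a finite union of compact sets, and this union contains $X(k)$. So the condition is necessary. Conversely, such a lift satisfies a), b) and c) of Proposition \ref{prop:main} for all sufficiently large $S$. It can therefore be approximated by points of the Brauer--Manin sets of infinitely many fibers, and we apply (H3).
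\end{proof}

\begin{remark}\label{rem:H2}
Hypothesis (H2) is used only in case b) of the claim, through Lemma \ref{lem:division}. Theorem \ref{thm:closure} would hold without (H2) if that lemma held for all closed points. For a general $m$, it asks for places with prescribed Frobenius at which $m$ lies in the closure of a given coset. This is a problem of the type of Artin's primitive root conjecture, and we cannot solve it.
\end{remark}

\begin{cor}\label{cor:dense}
Assume {\rm (H1)} and {\rm (H3)}. Let $x\in X(k)$ be a point at which $f$ is smooth. Then every neighborhood of $x$ in $X(\A_k)$ contains rational points of infinitely many fibers, and $X(k)$ is Zariski dense in $X$.
\end{cor}

\begin{proof}
In each closed fiber choose a geometrically integral component of multiplicity $1$. In the fiber through $x$, we choose the unique component containing $x$; this is allowed because $x$ is a smooth rational point of that fiber. Let $V$ be the complement of all the other components. Then $x\in V(k)$, and all fibers of $V$ are geometrically integral.

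Apply Proposition \ref{prop:main} to $V$, with $Q=f(x)$. The point $x$ lifts to a rational point of $V_{n,Q}$, which satisfies a), b) and c) for all large $S$. Together with (H3), this proves the first assertion. For a smooth fiber $X_P$ the Brauer--Manin set is open, since $\Br(X_P)/\Br(k)$ is finite. So by (H3), the rational points are Zariski dense in infinitely many fibers.
\end{proof}

\begin{cor}\label{cor:uncond}
Suppose that the generic fiber of $f$ is birational to a Ch\^atelet surface, or to a homogeneous space of a connected linear group with connected geometric stabilizers. Then the conclusion of Corollary \ref{cor:dense} holds under {\rm (H1)}, and that of Theorem \ref{thm:closure} holds under {\rm (H1)} and {\rm (H2)}.
\end{cor}

\begin{proof}
All but finitely many fibers are of the same kind as the generic fiber. So (H3) holds by Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS} in the first case, and by Borovoi \cite{Bor} in the second.
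\end{proof}

\section{Under the finiteness of the Tate--Shafarevich group and an example}

In this section $k=\QQ$, and $\Gamma=E(\QQ)$ is infinite.

\begin{lemma}\label{lem:open}
For every finite set of places $S$ containing $\infty$, the closure of $\Gamma$ in $\prod_{v\in S}E(\QQ_v)$ is open.
\end{lemma}

\begin{proof}
This product has an open subgroup $J\cong\RR/\ZZ\times\prod_{p\in S}\ZZ_p$ of finite index. So $J$ contains a point $P\in\Gamma$ of infinite order. Write $P=(\vartheta,(a_p)_p)$. Then $\vartheta$ is irrational and every $a_p$ is nonzero. A character of $J$ is given by $j\in\ZZ$ and elements $r_p\in\QQ_p/\ZZ_p$. It kills $P$ only if $j=0$ and $a_pr_p=0$ for all $p$. There are finitely many such characters, so the closure of $\ZZ P$ has finite index in $J$.
\end{proof}

\begin{theorem}\label{thm:Q}
Let $f:X\to E$ be as in Theorem \ref{main}, satisfying {\rm (H1)}, {\rm (H2)} and {\rm (H3)}. If the Tate--Shafarevich group of $E$ is finite, then $X(\QQ)$ is dense in $X(\A_\QQ)^{\et,\Br}$.
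\end{theorem}

\begin{proof}
Let $n$ be given by Proposition \ref{prop:main} for $V=X$. The map $X_{n,0}\to X$ is a torsor under $E[n]$. So any point of $X(\A_\QQ)^{\et,\Br}$ lifts to a point $(x_v)_v$ of the Brauer--Manin set of $X\times_EE'$, for some twist $E'\to E$ of multiplication by $n$. In particular $E'(\A_\QQ)^{\Br}\neq\emptyset$.

Since the Tate--Shafarevich group is finite, $E'$ has a rational point, and $E'(\QQ)$ is dense in $E'(\A_\QQ)^{\Br}$ once $E'(\RR)$ is replaced by its set of connected components (see \cite[Theorem 6.2.3 and Proposition 6.2.4]{Sko01}). Thus we may identify $E'\to E$ with $\pi_{n,Q}$ for some $Q\in\Gamma$.

Let $S\supset S_0$ be so large that $(x_v)_{v\in S}$ satisfies condition c) of Proposition \ref{prop:main}. By Lemma \ref{lem:open}, the closure of $\Gamma$ in $\prod_{v\in S}E(\QQ_v)$ is an open subgroup. It therefore contains the identity component of $E(\RR)$, and condition b) follows. Both b) and c) are now open conditions. So we may move the points $x_v$, $v\in S$, slightly to obtain a) as well. Proposition \ref{prop:main} and (H3) give a rational point of $X_{n,Q}$ close to $(x_v)_{v\in S}$, and we take its image in $X$.
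\end{proof}

\begin{cor}\label{cor:rankone}
Let $E/\QQ$ have analytic rank $1$. Let $f:X\to E$ satisfy {\rm (H1)} and {\rm (H2)}, with generic fiber as in Corollary \ref{cor:uncond}. Then $X(\QQ)$ is dense in $X(\A_\QQ)^{\et,\Br}$.
\end{cor}

\begin{proof}
By modularity and the theorems of Gross--Zagier \cite{GZ} and Kolyvagin \cite{Kol}, the curve $E$ has rank $1$ and finite Tate--Shafarevich group. Hypothesis (H3) holds as in Corollary \ref{cor:uncond}.
\end{proof}

We finish by showing that the coverings cannot be dispensed with. The mechanism is the one observed for conic bundles in \cite[Example 1.3]{BLRN}: the points of a coset can meet a given rational point only at primes which split in $\QQ(\sqrt{-1})$. Consider
$$E:\ y^2=x(x+9)(x+169),\qquad P_0=(-25,240).$$
The point $P_0$ has infinite order, since $x(2P_0)=(28/15)^2$ is not an integer. The equation
$$s^2+t^2=u(u-9)(u+x)$$
defines a family of Ch\^atelet surfaces over $E$. Let $f:X\to E$ be a smooth projective model which is a smooth family away from $O$, $(0,0)$ and $(-9,0)$.

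\begin{prop}\label{example}
This fibration satisfies {\rm (H1)}, {\rm (H2)} and {\rm (H3)}. We have $X_{P_0}(\A_\QQ)\subset X(\A_\QQ)^{\Br}$, but $X_{P_0}(\A_\QQ)$ is not contained in the closure of $X(\QQ)$.
\end{prop}

\begin{proof}
The point $s=t=u=0$ gives a section, so (H1) holds. The singular fibers lie over rational points, so (H2) holds. Hypothesis (H3) holds by \cite{CSS}.

Modulo $\Br(\QQ(E))$, the nonzero Brauer classes of the generic fiber are
$$\alpha_1=(-1,u),\qquad\alpha_2=(-1,u-9),\qquad\alpha_3=(-1,u+x)$$
(see \cite[\S 7.1]{Sko01}). Suppose that $\alpha_i+f^*\gamma\in\Br(X)$ for some $i$ and some $\gamma$. Then, for almost all $p$, the class $\alpha_i$ is constant on $X_R(\QQ_p)$ for all but finitely many $R\in E(\QQ_p)$.

Let $p\equiv3\pmod4$ be large. An element of $\QQ_p^\times$ is a sum of two squares exactly when its valuation is even. If $R$ is close to $(0,0)$, then $X_R$ has a point with $u=p$, at which $\alpha_1$ and $\alpha_3$ are nonzero. If $R$ is close to $(-9,0)$, then $X_R$ has a point with $u=9+p$, at which $\alpha_2$ is nonzero. In both cases $X_R$ has a point with $u=1$, at which all three classes vanish. This is a contradiction. So every element of $\Br(X)$ comes from $\Br(\QQ(E))$ and, by the section, from $\Br(E)$. Hence $X_{P_0}(\A_\QQ)\subset X(\A_\QQ)^{\Br}$.

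The function $x$ takes finitely many values modulo squares on $E(\QQ)$. So if $P\in E(\QQ)$ is adelically close to $P_0$, then $x(P)=-r^2$ with $r\in\QQ^\times$, and $-(9-r^2)(169-r^2)$ is a square. This forces $r$ to be a unit at every prime $p\equiv3\pmod 4$ other than $3$. At such a prime, if $u(u-9)(u-r^2)$ is nonzero and has even valuation, then $u$ has even valuation. Therefore every $z\in X_P(\QQ)$ with $u\neq0,9,r^2,\infty$ satisfies
\begin{equation}\label{eq:ex}
\inv_\infty\alpha_1(z)+\inv_2\alpha_1(z)+\inv_3\alpha_1(z)=0.
\end{equation}
The fiber $X_{P_0}$ is given by $s^2+t^2=u(u-9)(u-25)$. It has $\QQ_3$-points with $u=2$ and with $u=3$, at which $\inv_3\alpha_1$ is $0$ and $1/2$ respectively. So some adelic point of $X_{P_0}$, with $u\neq0,9,25,\infty$ at every place, violates \eqref{eq:ex}. It is not a limit of rational points of $X$.
\end{proof}

\end{document}
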